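\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\bz}{\mathbf z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bg}{\mathbf g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Fractional Volterra rough paths of all orders]{Volterra rough paths of all orders above fractional Brownian motion: construction, classification and the sharp threshold}
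\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a fractional Brownian motion with any Hurst parameter $H\in(0,1)$, and let $k(t,s)$ be a Volterra kernel with a singularity of order $\gamma<H$. We construct all the tree-indexed iterated integrals of a Volterra rough path above $B$. If $2H-\gamma>\frac12$, the integrals over $[s,t]$ can be chosen to depend only on the increments of $B$ in $[s,t]$. We classify these local lifts and prove that each one is a limit of renormalised smooth approximations. For the kernel $(t-s)^{-\gamma}$ the condition is sharp, even in dimension one when $\gamma>0$. Below the threshold there are still adapted lifts with arbitrarily short memory. The main tool is a sewing lemma for local functionals of $B$.
\end{abstract}
\maketitle

\section{Introduction}

Consider the Volterra equation
\begin{equation}\label{eq:volterra}
y_t=y_0+\sum_{i=1}^d\int_0^t k(t,r)f_i(y_r)\,dx^i_r,
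\end{equation}
where $x$ is $\alpha$-H\"older and $k(t,r)$ may blow up like $(t-r)^{-\gamma}$, with $\gamma<\alpha$. Equations of this form arise in rough volatility \cite{BFGMS}. Harang and Tindel \cite{HT} gave a pathwise theory for them, which was extended to rougher signals in \cite{HTW2} and to all $\alpha>\gamma$ by Bruned and Katsetsiadis \cite{BK}. The theory takes as input a \emph{Volterra rough path}, that is, a family of iterated integrals indexed by rooted trees. If $x$ is smooth and the tree $h$ has a root labelled $i$ carrying subtrees $h_1,\dots,h_p$, the corresponding integral is
\begin{equation}\label{eq:smooth}
\bz^{h,\tau}_{ts}=\int_s^t k(\tau,r)\prod_{j=1}^p\bz^{h_j,r}_{rs}\,dx^i_r,\qquad s\le t\le\tau .
\end{equation}
One needs all trees with at most $1/(\alpha-\gamma)$ vertices. For an irregular signal these objects have to be constructed.

Harang, Tindel and Wang \cite{HTW3} constructed them for trees with one or two vertices and for $k(t,s)=(t-s)^{-\gamma}$, in two cases. The first is a fractional Brownian motion (fBm) with $H>\frac12$ and $\gamma<2H-1$. The second is a Brownian motion with $\gamma<\frac12$, with It\^o integrals. They left two problems open \cite[Section 5.3]{HTW3}.
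\begin{description}
\item[Higher orders] Construct the integrals attached to larger trees, which are needed once $H-\gamma\le\frac13$.
\item[Rough noise] Treat Hurst parameters $H<\frac12$.
\end{description}
Their result also leaves out the range $H>\frac12$, $2H-1\le\gamma<H$.

We solve both problems for all $0\le\gamma<H<1$ and for a general class of kernels. Call a lift \emph{local} if its integrals over $[s,t]$ are functions of the increments of the noise in $[s,t]$, as they are in \eqref{eq:smooth}. Our results are the following.
\begin{enumerate}[wide,labelindent=0pt,label=(\roman*)]
\item \emph{Existence for all parameters} (Theorems \ref{thm:det} and \ref{thm:memory}). For every $\ell>0$, fBm has a lift of all orders which depends only on the increments in $[s-\ell,t]$. It has Gaussian tails, and it is stationary when $k$ is a convolution kernel.
\item \emph{Local lifts and their classification} (Theorem \ref{thm:local}). If
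\begin{equation}\label{eq:threshold}
2H-\gamma>\tfrac12,
\end{equation}
then fBm has local lifts of all orders. A local lift is determined by the expectations of the integrals attached to the finite set
\[
\TT_-=\{h:\ |h|\ge2,\ |h|H-(|h|-1)\gamma\le1\},
\]
where $|h|$ is the number of vertices. For convolution kernels, the stationary local lifts are in bijection with $\RR^{\TT_-}$.
\item \emph{Approximation} (Theorem \ref{thm:WZ}). Every local lift is the limit, at a polynomial rate, of the lifts of mollified fBm corrected by deterministic counterterms.
\item \emph{Sharpness} (Theorem \ref{thm:sharp}). Let $k(t,s)=(t-s)^{-\gamma}$, with $d\ge2$ or $\gamma>0$. If \eqref{eq:threshold} fails, there is no local square-integrable second level, and no deterministic counterterm makes the mollified one converge.
\end{enumerate}
For $H\ge\frac12$, condition \eqref{eq:threshold} holds for every $\gamma<H$. For $\gamma=0$ it is the condition $H>\frac14$ of Coutin and Qian \cite{CQ}. The fractional case of \cite{HTW3} is exactly the case $\TT_-=\emptyset$, in which the lift turns out to be unique.

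The proof is an induction on the size of the tree. Chen's relation expresses the failure of additivity of an integral through smaller trees, and for a tree with $n$ vertices this defect has order $nH-(n-1)\gamma$. The classical sewing lemma recovers the integral when the order exceeds $1$. But the defect is a local functional of the noise, and such functionals over distant intervals are weakly correlated. Its centred part can therefore be sewn as soon as the order exceeds $H\vee\frac12$. Under \eqref{eq:threshold} this holds for all $n\ge2$. Only the mean is left to choose.

Let us describe the closest earlier work. For $k\equiv1$, local geometric lifts were classified, and the obstruction at $H\le\frac14$ was proved, by Chevyrev and Ferrucci \cite{CF}; see also Han \cite{Han}. We take the notion of locality from \cite{CF}, as well as the idea of studying it through chaos projections. Still for $k\equiv1$, non-local lifts for small $H$ were built in \cite{LV,NT}, and stationary causal ones by Xu \cite{Xu}. Those of \cite{Xu} use the whole past; unlike ours, they are geometric and self-similar. For singular kernels, a second-order paracontrolled enhancement is constructed in \cite{PT}, Brownian noise is renormalised in \cite{BFGMS}, and signatures of all orders for Lipschitz and semimartingale drivers are studied in \cite{CHPP}.

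For convolution kernels, \eqref{eq:threshold} is also what the power counting of the general BPHZ theorems \cite{CH,HS} gives, so its sufficiency for convergence is to be expected. Those theorems concern models in the sense of \cite{Hairer}, which are tested against smooth functions. They do not address the sharply localised integrals \eqref{eq:smooth}, nor (i), (ii) and (iv), and we do not use them. Treating mean and fluctuation separately at each step of an induction is familiar from \cite{LOTT,HS}. Lowering the sewing exponent by orthogonality is the idea of L\^e's stochastic sewing lemma \cite{Le}.

Section \ref{sec:prelim} sets up Volterra rough paths of any order. Section \ref{sec:sew} contains the deterministic tools. Section \ref{sec:fbm} proves (i)--(iii). Section \ref{sec:second} proves (iv) and compares our lifts with those of \cite{HTW3}.

\section{Preliminary results}\label{sec:prelim}

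\begin{notation}
Time runs over $\RR$. The letter $I$ denotes a compact interval, and $I'$ a larger one which may change from line to line. For $0\le\gamma<\alpha<1$ we put
\[
\rho=\alpha-\gamma,\qquad \theta_n=\theta_n(\alpha)=n\alpha-(n-1)\gamma=\alpha+(n-1)\rho .
\]
Throughout, $k$ is a $C^2$ function on $\{s<t\}$ such that, on each $I$,
\begin{equation}\label{eq:kernel}
|\partial_t^a\partial_s^b k(t,s)|\lesssim(t-s)^{-\gamma-a-b},\qquad a,b\in\{0,1\}.
\end{equation}
It is a \emph{convolution kernel} if it depends only on $t-s$. Implicit constants may depend on $I$, $k$, the exponents and the size of the trees.
\end{notation}

\begin{notation}
An \emph{increment} is a function $A_{ts}$ of $s\le t$ which vanishes for $s=t$. A path is identified with the increment $A_t-A_s$. We write $\delta_uA_{ts}=A_{ts}-A_{tu}-A_{us}$, and call $A$ \emph{additive} if $\delta A=0$. A \emph{cocycle} is a function $\Xi_{tus}$ of $s\le u\le t$, vanishing for $s=t$, such that
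\begin{equation}\label{eq:cocycle}
\Xi_{tus}-\Xi_{vus}=\Xi_{tvs}-\Xi_{tvu},\qquad s\le u\le v\le t .
\end{equation}
A \emph{primitive} of $\Xi$ is an increment $A$ with $\delta A=\Xi$. Every $\delta A$ is a cocycle. Conversely, $A_{ts}=-\Xi_{tso}$ is a primitive of $\Xi$ on $[o,\infty)$. We denote by $\|A\|_{\theta,I}$ and $\|\Xi\|_{\theta,I}$ the suprema over $I$ of $|A_{ts}|/(t-s)^\theta$ and $|\Xi_{tus}|/(t-s)^\theta$. For an absolutely continuous $\varphi$ on an interval $J$ we use the submultiplicative norm $\|\varphi\|_J=\sup_J|\varphi|+\int_J|\varphi'|$.
\end{notation}

The Volterra norms of \cite{HTW3} are suprema weighted by the functions
\begin{align*}
\psi^1_{(\alpha,\gamma)}(\tau,t,s)&=\big[(\tau-t)^{-\gamma}(t-s)^\alpha\big]\wedge(t-s)^{\alpha-\gamma},\\
\psi^{1,2}_{(\alpha,\gamma,\eta,\zeta)}(\tau,\tau',t,s)&=(\tau-\tau')^\eta(\tau'-t)^{\zeta-\eta}\,\psi^1_{(\alpha,\gamma+\zeta)}(\tau',t,s),
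\end{align*}
where $s<t<\tau'<\tau$, $\eta\le1$ and $0\le\zeta\le\rho\wedge\eta$. For an $\alpha$-H\"older path $A$ on $[s,t]$ and $\tau\ge t$, set
\begin{equation}\label{eq:ibp}
\int_s^tk(\tau,r)\,dA_r=k(\tau,s)A_{ts}+\int_s^t\partial_rk(\tau,r)A_{tr}\,dr .
\end{equation}
For $\tau>t$ this is the Riemann--Stieltjes integral. It is continuous in $\tau\ge t$ by dominated convergence, and hence additive in the interval of integration.

\begin{lemma}\label{lem:kernel}
Let $y(\tau)$ denote \eqref{eq:ibp}, and assume $\|A\|_{\alpha,[s,t]}\le1$. For times in $I$,
\begin{gather*}
|y(\tau)|\lesssim\psi^1_{(\alpha,\gamma)}(\tau,t,s),\qquad |y(\tau)-y(\tau')|\lesssim\psi^{1,2}_{(\alpha,\gamma,\eta,\zeta)}(\tau,\tau',t,s),\\
\|y\|_{[t,\tau]}\lesssim(t-s)^{\rho/2}(\tau-s)^{\rho/2}.
\end{gather*}
\end{lemma}

\begin{proof}
For $j=0,1$, the integrand in the $j$-th derivative of \eqref{eq:ibp} is bounded by a multiple of $(\tau-r)^{-\gamma-1-j}(t-r)^\alpha$. This is at most $(\tau-t)^{-\gamma-j}(t-r)^{\alpha-1}$. It is also at most $(t-r)^{\rho-1}$ if $j=0$, and at most $(\tau-r)^{\rho-2}$ if $j=1$. Integrating, and bounding the boundary term directly, we get the first claim and
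\begin{equation}\label{eq:yprime}
|y'(\tau)|\lesssim\big[(\tau-t)^{-\gamma-1}(t-s)^\alpha\big]\wedge(\tau-t)^{\rho-1}\le(t-s)^{\rho/2}(\tau-t)^{\rho/2-1}.
\end{equation}
The last step is a geometric mean with weight $\rho/(2\alpha)$. The third claim follows.

For the second claim, put $a=\tau'-t$ and $\Delta=\tau-\tau'$. If $a\ge t-s$, then $|y(\tau)-y(\tau')|\lesssim(1\wedge\Delta/a)\,a^{-\gamma}(t-s)^\alpha\le\psi^{1,2}$. If $a<t-s$, then $\psi^{1,2}=\Delta^\eta a^{\zeta-\eta}(t-s)^{\rho-\zeta}$. This dominates $\Delta a^{\rho-1}$ when $\Delta\le a$, and $(\Delta\wedge(t-s))^\rho$ when $\Delta>a$. By the first claim and \eqref{eq:yprime}, each of these two quantities bounds $|y(\tau)-y(\tau')|$ up to a constant.
\end{proof}

It is convenient to regard the convolution products of \cite{HT,BK} as part of the lift. We do so by attaching a function to each vertex.

\begin{notation}
Trees are rooted and non-planar, with vertices labelled in $\{1,\dots,d\}$. The single vertex with label $i$ is $\bullet_i$. A \emph{weighted tree} $\bh$ on $J$ is a tree $h$ with an absolutely continuous function $\varphi_\nu$ on $J$ at each vertex $\nu$. We set
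\[
\|\bh\|_J=\prod_\nu\|\varphi_\nu\|_J,\qquad \bar\bh(r)=\prod_\nu\varphi_\nu(r),
\]
and identify $h$ with the tree whose weights all equal $1$. We work in the linear span of weighted trees, modulo multilinearity in the weights. Weights are restricted to subintervals when needed. We write $\bh=[\bh_1,\dots,\bh_p]$ for a tree whose root, with its label and weight, carries the subtrees $\bh_j$. The bracket is extended multilinearly, and an entry may also be a function, which then multiplies the weight of the root. A \emph{trunk} of $h$ is a subtree $R$ containing the root.
\end{notation}

In the next definition, $Z_{ts}(\bh)$ stands for $\int_s^t\varphi(r)\prod_j\bz^r_{rs}(\bh_j)\,dx^i_r$, where $i$ and $\varphi$ are the label and weight of the root.

\begin{Def}\label{def:lift}
Let $x:\RR\to\RR^d$ be locally $\alpha$-H\"older. An \emph{$\alpha$-lift of $x$ of order $n$} is a family of linear functionals $Z_{ts}$, $s\le t$, on trees with at most $n$ vertices weighted on $[s,t]$, with the following properties. We write $X^h_{ts}=Z_{ts}(h)$.
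\begin{enumerate}[label=(\roman*)]
\item $X^{\bullet_i}_{ts}=x^i_t-x^i_s$.
\item The paths $r\mapsto Z_{rs}(\bh)$ are $\alpha$-H\"older, and for each $I$ there is $K$ such that
\begin{equation}\label{eq:Zbound}
|Z_{ts}(\bh)|\le K^{|h|}\|\bh\|_{[s,t]}(t-s)^{\theta_{|h|}},\qquad[s,t]\subset I .
\end{equation}
\item Put $\bz^\tau_{ts}(\bh)=\int_s^tk(\tau,r)\,d_rZ_{rs}(\bh)$, and define $\Gamma_{us}$ recursively by
\begin{equation}\label{eq:Gamma}
\Gamma_{us}[\bh_1,\dots,\bh_p]=\big[\Gamma_{us}\bh_1+\bz^\cdot_{us}(\bh_1),\dots,\Gamma_{us}\bh_p+\bz^\cdot_{us}(\bh_p)\big].
\end{equation}
Then Chen's relation holds: $Z_{ts}=Z_{us}+Z_{tu}\Gamma_{us}$ for $s\le u\le t$.
\end{enumerate}
\end{Def}

The map $\Gamma_{us}$ imitates the recentring maps of \cite{Hairer}. By Lemma \ref{lem:kernel} it sends trees weighted on $[s,t]$ to trees weighted on $[u,t]$. Expanding \eqref{eq:Gamma} gives
\[
\Gamma_{us}\bh=\sum_R\bh^R_{us},
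\]
with a sum over trunks. Here $\bh^R_{us}$ is obtained by removing each branch $\bg$ hanging off $R$, and multiplying the weight at its point of attachment by $\bz^\cdot_{us}(\bg)$. The term $R=h$ is $\bh$ itself. Hence for $|h|=n$, both $\Gamma_{us}\bh$ and
\[
\Xi_{tus}(\bh):=Z_{tu}(\Gamma_{us}\bh-\bh)
\]
involve only the lift of order $n-1$. Chen's relation for $\bh$ reads $\delta Z(\bh)=\Xi(\bh)$.

\begin{lemma}\label{lem:algebra}
Let $Z$ be a lift of order $n-1$, and let $s\le u\le v$. On trees with at most $n$ vertices, $\Gamma_{vs}=\Gamma_{vu}\Gamma_{us}$, and $\Xi(\bh)$ is a cocycle.
\end{lemma}

\begin{proof}
For $|g|<n$, integrating Chen's relation against $k(\tau,\cdot)$ gives
\begin{equation}\label{eq:zchen}
\bz^\tau_{vs}(\bg)=\bz^\tau_{us}(\bg)+\bz^\tau_{vu}(\Gamma_{us}\bg).
\end{equation}
Applying $\Gamma_{vu}$ to \eqref{eq:Gamma} turns the $j$-th entry into $\Gamma_{vu}\Gamma_{us}\bh_j+\bz^\cdot_{vu}(\Gamma_{us}\bh_j)+\bz^\cdot_{us}(\bh_j)$. By induction and \eqref{eq:zchen}, this equals $\Gamma_{vs}\bh_j+\bz^\cdot_{vs}(\bh_j)$, which proves the first claim. Chen's relation for smaller trees then gives
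\[
\Xi_{tus}(\bh)-\Xi_{vus}(\bh)=Z_{tv}\Gamma_{vu}(\Gamma_{us}\bh-\bh)=Z_{tv}(\Gamma_{vs}\bh-\Gamma_{vu}\bh)=\Xi_{tvs}(\bh)-\Xi_{tvu}(\bh).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:est}
Let $Z$ be a lift of order $n-1$ satisfying \eqref{eq:Zbound} on $I$. Let $|h|=n$, $s\le u\le t$ in $I$, and $\|\bh\|_{[s,t]}\le1$. Then, for trunks $R\ne h$,
\begin{align}
\|\bh^R_{us}\|_{[u,t]}&\lesssim K^{n-|R|}(u-s)^{\rho/2}(t-s)^{(n-|R|-1/2)\rho},\label{eq:trunk}\\
|\Xi_{tus}(\bh)|&\lesssim K^n(t-u)^\alpha(u-s)^{\rho/2}(t-s)^{(n-3/2)\rho}\le K^n(t-s)^{\theta_n}.\label{eq:Xi}
\end{align}
Moreover $\Xi(\bh)$ is continuous. If \eqref{eq:Zbound} and Chen's relation also hold at order $n$, then
\begin{equation}\label{eq:holder}
\|r\mapsto Z_{rs}(\bh)\|_{\alpha,[s,t]}\lesssim K^n(t-s)^{(n-1)\rho}.
\end{equation}
Suppose that two lifts satisfy \eqref{eq:Zbound} with $K\ge1$, and that their difference satisfies it with $K_0$ in place of $K^{|h|}$. Then \eqref{eq:Xi} and \eqref{eq:holder} hold for the differences, with $K_0K^n$ in place of $K^n$.
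\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ we have $\Xi=0$. For a branch $\bg$, \eqref{eq:holder} and Lemma \ref{lem:kernel} give
\[
\|\bz^\cdot_{us}(\bg)\|_{[u,t]}\lesssim K^{|g|}\|\bg\|_{[s,u]}(u-s)^{\rho/2}(t-s)^{(|g|-1/2)\rho}.
\]
Multiplying over the branches gives \eqref{eq:trunk}. Applying \eqref{eq:Zbound} to each $Z_{tu}(\bh^R_{us})$ gives \eqref{eq:Xi}. The identity $Z_{vs}(\bh)-Z_{us}(\bh)=Z_{vu}(\bh)+\Xi_{vus}(\bh)$ gives \eqref{eq:holder}.

By \eqref{eq:Xi}, $\Xi_{tus}(\bh)$ tends to $0$ uniformly as $t-u\to0$ or $u-s\to0$. By \eqref{eq:cocycle}, the change in $\Xi$ caused by moving any one of its three arguments is a difference of two such values. So $\Xi(\bh)$ is continuous. For two lifts, repeat the estimates, changing one factor at a time in each product.
\end{proof}

We shall use the following consequence of multilinearity. Suppose all weights of $\bh$ have norm at most $1$, and put $\omega(u,v)=\sum_\nu\int_u^v|\varphi_\nu'|$. Freezing the weights at $u$ one by one shows that
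\begin{equation}\label{eq:freeze}
\bh-\bar\bh(u)h=\sum_{j=1}^{|h|}\bh^{(j)}\quad\text{with}\quad\sum_j\|\bh^{(j)}\|_{[u,v]}\le2\,\omega(u,v).
\end{equation}
We can now check that a lift gives a Volterra rough path in the usual form.

\begin{prop}\label{prop:VRP}
Let $Z$ be a lift, and put $\bz^{h,\tau}_{ts}=\bz^\tau_{ts}(h)$. For $|h|=n$ and times in $I$,
\[
|\bz^{h,\tau}_{ts}|\lesssim K^n\psi^1_{(n\rho+\gamma,\gamma)}(\tau,t,s),\qquad
|\bz^{h,\tau}_{ts}-\bz^{h,\tau'}_{ts}|\lesssim K^n\psi^{1,2}_{(n\rho+\gamma,\gamma,\eta,\zeta)}(\tau,\tau',t,s),
\]
for all $\eta\le1$ and $0\le\zeta\le\rho\wedge\eta$. The same holds for differences, as in Lemma \ref{lem:est}. Moreover $\delta_u\bz^{h,\tau}_{ts}=\sum_{R\ne h}\bz^\tau_{tu}(h^R_{us})$, and weighted integrals are limits of compensated Riemann sums over partitions $\cP$ of $[s,t]$:
\begin{equation}\label{eq:riemann}
\bz^\tau_{ts}(\bg)=\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}\Big(\bar\bg(u)\,\bz^{g,\tau}_{vu}+\bz^\tau_{vu}(\Gamma_{us}\bg-\bg)\Big).
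\end{equation}
\end{prop}

\begin{proof}
The bounds follow from \eqref{eq:holder} and Lemma \ref{lem:kernel}, and the formula for $\delta\bz$ is \eqref{eq:zchen}. By \eqref{eq:zchen} again, $\bz^\tau_{ts}(\bg)=\sum_{[u,v]}\bz^\tau_{vu}(\Gamma_{us}\bg)$. By \eqref{eq:freeze}, $|\bz^\tau_{vu}(\bg)-\bar\bg(u)\bz^{g,\tau}_{vu}|\lesssim\omega(u,v)(v-u)^\rho$, and the sum of these errors tends to $0$.
\end{proof}

For a single vertex, \eqref{eq:riemann} is the convolution product $*$ of \cite{HTW3}. For two vertices Chen's relation is therefore their identity $\delta_u\bz^{2,\tau}_{ts}=\bz^{1,\tau}_{tu}*\bz^{1,\cdot}_{us}$. For larger trees, \eqref{eq:riemann} is the recursive limit used to define convolution products in \cite{HT,BK}.

\section{Sewing maps and the extension of a lift}\label{sec:sew}

Let $\cP_j=\cP_j(s,t)$ be the partition of $[s,t]$ by the points of $2^{-j}\mathbb Z$. Let $j_0$ be the least integer with $2^{-j_0}\le t-s$. Then $\cP_{j_0}$ has at most $3$ cells, and $\cP_j$ has at most $3\cdot2^j(t-s)$ cells for $j\ge j_0$. For a cocycle $\Xi$, put $S^j_{ts}=\sum_{[u,v]\in\cP_j}\Xi_{vus}$. For any primitive $A$, telescoping gives
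\begin{equation}\label{eq:S0}
A_{ts}=S^j_{ts}+\sum_{[u,v]\in\cP_j}A_{vu}.
\end{equation}
Since primitives exist on every half-line, it follows that
\begin{equation}\label{eq:S1}
S^{j+1}_{ts}-S^j_{ts}=\sum_{[u,v]\in\cP_j}\Xi_{vru},\qquad \delta_uS^j_{ts}=\Xi_{tus}-\Xi_{u''uu'} .
\end{equation}
In the first formula $r$ is the point of $\cP_{j+1}$ inside $(u,v)$, and the term is omitted if there is none. In the second, $[u',u'']$ is a cell of $\cP_j(s,t)$ containing $u$. We write $\cS\Xi=\lim_jS^j$ whenever the limit exists. The first lemma is the classical sewing lemma \cite{Gub,FdLP}.

\begin{lemma}\label{lem:sew}
Suppose $|\Xi_{tus}|\le\omega(s,t)(t-s)^\theta$, where $\theta>0$ and $\omega\ge0$ is additive. Then $\cS\Xi$ exists, and it is the only primitive with $|\cS\Xi_{ts}|\lesssim\omega(s,t)(t-s)^\theta$. In particular, $\|\cS\Xi\|_{\theta,I}\lesssim\|\Xi\|_{\theta,I}$ for $\theta>1$.
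\end{lemma}

\begin{proof}
By \eqref{eq:S1}, $|S^{j+1}_{ts}-S^j_{ts}|\le\omega(s,t)2^{-j\theta}$ and $\delta S^j\to\Xi$. Summing over $j\ge j_0$ gives existence and the bound. Uniqueness follows from \eqref{eq:S0}.
\end{proof}

For $\theta<1$, primitives of the right size still exist \cite{LV,BZ}, but there is no local linear way to choose them \cite{CF}. We need a choice which looks only a short way into the past. The telescoping below is modelled on the proof of the reconstruction theorem in \cite{CZ}. For a continuous increment $A$ and $\lambda>0$, define two additive increments by
\[
Q_\lambda A_{ts}=\frac1\lambda\int_s^tA_{r,r-\lambda}\,dr,\qquad T_\lambda A_{ts}=\frac1\lambda\int_0^\lambda(A_{t,t-a}-A_{s,s-a})\,da .
\]
If $A$ is itself additive, then $A=Q_\lambda A+T_\lambda A$.

\begin{lemma}\label{lem:causal}
Fix $\lambda_0\in(0,1]$. There is a linear map $\Lambda$ with the following property. If $\theta\in(0,1)$ and $\Xi$ is a continuous cocycle with $\|\Xi\|_{\theta,I}<\infty$ for all $I$, then $\Lambda\Xi$ is a continuous primitive of $\Xi$ and
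\[
\|\Lambda\Xi\|_{\theta,I}\lesssim\|\Xi\|_{\theta,I'}.
\]
The map does not depend on $\theta$ and commutes with time shifts, and $\Lambda\Xi_{ts}$ depends only on the restriction of $\Xi$ to $[s-2\lambda_0,t]$.
\end{lemma}

\begin{proof}
Normalise $\|\Xi\|_{\theta,I'}=1$. Put $P^\lambda=A-Q_\lambda A-T_\lambda A$, where $A$ is a continuous primitive on a sufficiently large half-line. This does not depend on the choice of $A$, and $\delta P^\lambda=\Xi$. Choosing $A_{vu}=-\Xi_{vuo}$ with $o=s-\lambda$ shows that $P^\lambda_{ts}$ depends only on $\Xi$ on $[s-\lambda,t]$. It also shows that $|P^\lambda_{ts}|\lesssim\lambda^\theta$ for $t-s\le2\lambda$.

Let $\lambda_j=2^{-j}\lambda_0$ and $E^j=P^{\lambda_{j+1}}-P^{\lambda_j}$. Then $E^j$ is additive, and $|E^j_{ts}|\lesssim\lambda_j^\theta$ for $t-s\le\lambda_j$. Hence, for all $s\le t$ in $I$,
\[
|T_{\lambda_j}E^j_{ts}|\lesssim\lambda_j^\theta,\qquad |Q_{\lambda_j}E^j_{ts}|\lesssim(t-s)\lambda_j^{\theta-1}.
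\]
Define
\[
\Lambda\Xi=P^{\lambda_0}+\sum_{j\ge0}T_{\lambda_j}E^j=P^{\lambda_m}-\sum_{j<m}Q_{\lambda_j}E^j+\sum_{j\ge m}T_{\lambda_j}E^j ,
\]
where the second equality holds for every $m$. The series converges locally uniformly and has additive terms, so $\Lambda\Xi$ is a continuous primitive. If $\lambda_{m+1}<t-s\le\lambda_m$, the second expression gives $|\Lambda\Xi_{ts}|\lesssim\lambda_m^\theta\lesssim(t-s)^\theta$. A longer interval is cut into boundedly many pieces of length at most $\lambda_0$. The remaining properties can be read off the definition.
\end{proof}

The next result reduces the construction of a lift to that of the unweighted increments $X^h$. We measure these by
\[
\tn X_{n,\alpha,I}=\max_{|h|\le n}\|X^h\|_{\theta_{|h|},I}^{1/|h|},\qquad \dist_{n,\alpha,I}(X,\tilde X)=\max_{|h|\le n}\|X^h-\tilde X^h\|_{\theta_{|h|},I}.
\]

\begin{prop}\label{prop:ext}
Let $Z$ be a lift of order $n-1$. For each tree $h$ with $n$ vertices, let $X^h$ be a primitive of $\Xi(h)$ with $\|X^h\|_{\theta_n,I}<\infty$ for all $I$; if $n=1$, take $X^{\bullet_i}=x^i$. Then $Z$ has a unique extension to order $n$ with $Z(h)=X^h$.

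For every lift, \eqref{eq:Zbound} holds with $K\lesssim\tn X_{n,\alpha,I}$. For two lifts one can take $K_0\le P\dist_{n,\alpha,I}(X,\tilde X)$ in Lemma \ref{lem:est}, where $P$ is a polynomial in $\tn X_{n,\alpha,I}$ and $\tn{\tilde X}_{n,\alpha,I}$.
\end{prop}

\begin{proof}
Let $\bh$ have weights of norm at most $1$, and put $A_{ts}=\bar\bh(s)X^h_{ts}$. The cocycle $D=\Xi(\bh)-\delta A$ equals
\[
D_{tus}=\Xi_{tus}\big(\bh-\bar\bh(s)h\big)+\big(\bar\bh(u)-\bar\bh(s)\big)X^h_{tu}.
\]
By \eqref{eq:freeze}, \eqref{eq:Xi} and induction on $n$, we have $|D_{tus}|\lesssim\tn X_{n,\alpha,I}^n\,\omega(s,t)(t-s)^{\theta_n}$. Define
\begin{equation}\label{eq:ext}
Z(\bh)=A+\cS D .
\end{equation}
This is multilinear in the weights, and $Z_{ts}(\bh)$ depends only on their restriction to $[s,t]$. It equals $X^h$ for unit weights, and $\delta Z(\bh)=\Xi(\bh)$. Lemma \ref{lem:sew} gives \eqref{eq:Zbound}, and then \eqref{eq:holder} gives H\"older continuity.

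For any extension, \eqref{eq:freeze} and \eqref{eq:Zbound} give $|Z_{ts}(\bh)-A_{ts}|\lesssim\omega(s,t)(t-s)^{\theta_n}$. So \eqref{eq:ext} is forced, by Lemma \ref{lem:sew}. The bound on $K_0$ follows by applying the same estimates to $A-\tilde A$ and $D-\tilde D$.
\end{proof}

In particular, for $|h|=n$,
\begin{equation}\label{eq:XiX}
\|\Xi(h)\|_{\theta_n,I}\lesssim\tn X^n_{n-1,\alpha,I},\qquad\|\Xi(h)-\tilde\Xi(h)\|_{\theta_n,I}\le P\dist_{n-1,\alpha,I}(X,\tilde X),
\end{equation}
where $P$ is a polynomial in the norms of order $n-1$. Also, $\Xi_{tus}(h)$ is determined by the $X^g$, $|g|<n$, on subintervals of $[s,t]$. By Proposition \ref{prop:VRP}, convergence for $\dist$ implies convergence of the $\bz^h$ in the Volterra norms. We obtain at once a Volterra version of the Lyons--Victoir theorem.

\begin{theorem}\label{thm:det}
Suppose $\theta_n(\alpha)\ne1$ for all $n$, and let $\ell\in(0,1]$. Every locally $\alpha$-H\"older path $x$ has an $\alpha$-lift of all orders such that $X^h_{ts}$ depends only on the increments of $x$ in $[s-\ell,t]$, and $\tn X_{n,\alpha,I}\lesssim\|x\|_{\alpha,I'}$. The map $x\mapsto X^h$ is locally Lipschitz, and it commutes with time shifts if $k$ is a convolution kernel. If $2\alpha-\gamma>1$, then $x$ has no other $\alpha$-lift.
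\end{theorem}

\begin{proof}
Let $|h|=n\ge2$. If $\theta_n<1$, put $X^h=\Lambda\Xi(h)$ with $\lambda_0=2^{-n}\ell$. If $\theta_n>1$, put $X^h=\cS\Xi(h)$; this is the only possible choice. The claims follow by induction from Proposition \ref{prop:ext} and \eqref{eq:XiX}. The total memory is at most $\sum_{n\ge2}2^{1-n}\ell=\ell$.
\end{proof}

The map $\Lambda$ also gives the continuity criterion that we need. From now on $\Lambda$ is taken with $\lambda_0=1$.

\begin{lemma}\label{lem:kolm}
Let $0<\theta'<\theta<1$ and $p\ge2/(\theta-\theta')$. Let $\Xi$ be a random cocycle as in Lemma \ref{lem:causal}, and let $A$ satisfy $\delta_uA_{ts}=\Xi_{tus}$ a.s.\ for each triple. Assume that $\|A_{ts}\|_{L^p}\le M(t-s)^\theta$ on $I$ and $\big\|\|\Xi\|_{\theta,I'}\big\|_{L^p}\le M$. Then $A$ has a continuous version on $I$ which is a.s.\ a primitive of $\Xi$, and $\big\|\|A\|_{\theta',I}\big\|_{L^p}\lesssim M$ uniformly in $p$.
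\end{lemma}

\begin{proof}
The difference $A-\Lambda\Xi$ is the increment of a process, with $L^p$ norm $\lesssim M(t-s)^\theta$. Apply Kolmogorov's criterion to it. The constant is controlled by $\sum_{j\ge0}2^{j(\theta'-\theta+1/p)}$, which is bounded uniformly in $p$.
\end{proof}

\section{Volterra rough paths driven by fractional Brownian motion}\label{sec:fbm}

\subsection{Gaussian preliminaries}
Let $B$ be a two-sided $d$-dimensional fBm with Hurst parameter $H\in(\gamma,1)$, realised on its canonical space. Let $\cF_{st}$ be the completed $\sigma$-field generated by its increments in $[s,t]$. For step functions $f,g$, with $B^i(f)=\int f\,dB^i$, we have
\begin{equation}\label{eq:cov}
\EE[B^i(f)B^i(g)]=c_H\int_\RR\hat f(\xi)\overline{\hat g(\xi)}\,|\xi|^{1-2H}d\xi=a_H\iint f(r)g(l)|r-l|^{2H-2}\,dr\,dl .
\end{equation}
Here $c_H>0$ and $a_H=H(2H-1)$. The second formula holds for every $H$ provided the supports are disjoint.

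Let $\cC_n$ be the sum of the Wiener chaoses of order at most $n$. We use the following standard facts \cite[Chapters 5, 6 and 10]{Janson}.
\begin{enumerate}[label=(G\arabic*)]
\item $\cC_m\cC_n\subset\cC_{m+n}$, and $\|F\|_{L^p}\le C_np^{n/2}\|F\|_{L^2}$ for $F\in\cC_n$ and $p\ge2$. The space $\cC_n$ is closed under convergence in probability, and on it this convergence is equivalent to convergence in $L^2$.
\item Suppose two subspaces of a Gaussian space satisfy $|\EE[UV]|\le\varrho\|U\|_{L^2}\|V\|_{L^2}$ for $U$ in the first and $V$ in the second. Then the same inequality holds for centred square-integrable functionals $U$ of the first subspace and $V$ of the second.
\end{enumerate}
Put $H_*=H\vee\frac12$.

\begin{lemma}\label{lem:decor}
Let $a\in\RR$ and $\lambda>0$. For $1\le j\le m$, let $F_j\in L^2$ be centred and measurable with respect to the increments of $B$ in $J_j=[a+(j-3)\lambda,a+(j+2)\lambda]$. Then
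\[
\Big\|\sum_{j=1}^mF_j\Big\|_{L^2}\le C_H\,m^{H_*}\max_j\|F_j\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. Let $f$ be a step function supported in $J_j$, and let $\phi\in C^1(J_j)$. Extend $\phi$ to a Lipschitz function supported within distance $1$ of $J_j$, with comparable norm. Since $|2H-1|<1$, we have $\int|\hat\phi|^2|\xi|^{2H-1}d\xi\le C\|\phi\|^2_{C^1(J_j)}$. Plancherel's identity and \eqref{eq:cov} give
\[
\Big|\int f\phi\Big|\le C\|B^i(f)\|_{L^2}\|\phi\|_{C^1(J_j)}.
\]
Now let $g$ be a step function supported in $J_{j'}$, with $q=|j-j'|\ge6$. The two intervals are at distance at least $q/6$. Apply the last bound in each variable of the double integral in \eqref{eq:cov}:
\[
|\EE[B^i(f)B^i(g)]|\le C|a_H|\,q^{2H-2}\|B^i(f)\|_{L^2}\|B^i(g)\|_{L^2}.
\]
The components of $B$ are independent, so (G2) bounds the correlation of $F_j$ and $F_{j'}$ by $C|a_H|q^{2H-2}$. For $q\le5$ we use the Cauchy--Schwarz inequality. It remains to note that $m\big(11+C|a_H|\sum_{q\le m}q^{2H-2}\big)\le C_Hm^{2H_*}$. For $H=\frac12$ this holds because $a_H=0$.
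\end{proof}

This gives the sewing lemma on which the construction rests. Identities between random increments are understood to hold a.s.\ for each choice of times.

\begin{lemma}\label{lem:gsew}
Let $\theta>H_*$, and let $\Xi$ be a centred random cocycle with $\|\Xi_{tus}\|_{L^2}\le M(t-s)^\theta$ on $I$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Xi_{tus}$ is $\cF_{st}$-measurable for all $s\le u\le t$, then $\cS\Xi$ exists as a limit in $L^2$, and $\|\cS\Xi_{ts}\|_{L^2}\lesssim M(t-s)^\theta$. It is the only centred primitive $A$ such that $A_{ts}$ is $\cF_{st}$-measurable and $\|A_{ts}\|_{L^2}=O((t-s)^\theta)$.
\item Let $\eps>0$, and let $A$ be a centred primitive such that $A_{ts}$ is $\cF_{s-\eps,t+\eps}$-measurable. If $\|A_{ts}\|_{L^2}\le M(t-s)^\theta$ for $t-s\le\eps$, then $\|A_{ts}\|_{L^2}\lesssim M(t-s)^\theta$ on all of $I$, uniformly in $\eps$.
\end{enumerate}
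\end{lemma}

\begin{proof}
(a) The cells of $\cP_j$ lie in distinct consecutive dyadic intervals of length $2^{-j}$. By \eqref{eq:S1} and Lemma \ref{lem:decor}, for $j\ge j_0$,
\begin{equation}\label{eq:level}
\|S^{j+1}_{ts}-S^j_{ts}\|_{L^2}\lesssim M2^{-j\theta}\big(2^j(t-s)\big)^{H_*}.
\end{equation}
The sum over $j\ge j_0$ is $\lesssim M(t-s)^\theta$, and so is $\|S^{j_0}_{ts}\|_{L^2}$. The limit is a primitive by \eqref{eq:S1}. If $A$ is as in the statement, Lemma \ref{lem:decor} shows that the last sum in \eqref{eq:S0} has $L^2$ norm $O(2^{j(H_*-\theta)})$. Hence $A=\cS\Xi$.

(b) Let $t-s>\eps$, and let $j_1\ge j_0$ be the least integer with $2^{-j_1}\le\eps$. For $j\le j_1$ we have $\eps<2\cdot2^{-j}$, so Lemma \ref{lem:decor} still applies at scale $2^{-j}$. Thus \eqref{eq:level} holds for $j_0\le j<j_1$. Likewise, the last sum in \eqref{eq:S0} with $j=j_1$ has norm $\lesssim M2^{-j_1\theta}(2^{j_1}(t-s))^{H_*}\le M(t-s)^\theta$.
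\end{proof}

\subsection{Construction and classification of the lifts}

\begin{Def}\label{def:random}
A \emph{lift of $B$} is a random $Z$ which is a.s.\ an $\alpha$-lift of $B$ of all orders for every $\alpha\in(\gamma,H)$, and such that $\EE\|X^h\|^2_{\theta_{|h|}(\alpha),I}<\infty$ for all $h$, $\alpha$ and $I$. It is \emph{local} if each $X^h_{ts}$ is $\cF_{st}$-measurable. It is \emph{stationary} if $X^h_{t+a,s+a}=X^h_{ts}\circ\vartheta_a$ a.s., where $\vartheta_aB=B_{a+\cdot}-B_a$. It has \emph{Gaussian tails} if $\big\|\tn X_{n,\alpha,I}\big\|_{L^p}\lesssim\sqrt p$ for all $n,\alpha,I$, uniformly in $p\ge2$.
\end{Def}

Let $N$ be the largest $n$ with $\theta_n(H)\le1$, so that $\TT_-=\{h:2\le|h|\le N\}$. Fix $\alpha_0\in(\gamma,H)$ with $\theta_{N+1}(\alpha_0)>1$. Under \eqref{eq:threshold} we have $\theta_2(H)>H_*$, since $\gamma<H$; in that case we also require $\theta_2(\alpha_0)>H_*$. An $\alpha$-lift is also a lift for every smaller exponent above $\gamma$, so it suffices to consider $\alpha\in(\alpha_0,H)$. For such $\alpha$, we have $\theta_n(\alpha)<1$ if $n\le N$, and $\theta_n(\alpha)>1$ if $n>N$.

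\begin{theorem}\label{thm:memory}
Let $0\le\gamma<H<1$ and $\ell>0$. There is a lift of $B$ with Gaussian tails such that each $X^h_{ts}$ is $\cF_{s-\ell,t}$-measurable. It is stationary if $k$ is a convolution kernel.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:det} to each sample path. The construction is the same for all $\alpha\in(\alpha_0,H)$. It consists of limits of polynomial expressions in the increments of $B$, so it is measurable. Finally, $\|B\|_{\alpha,I'}$ has Gaussian tails by Fernique's theorem.
\end{proof}

To remove the memory we must keep track of measurability and of chaos orders. For a complete $\sigma$-field $\cG$, let $\cC_n(\cG)$ be the set of $\cG$-measurable elements of $\cC_n$.

\begin{lemma}\label{lem:chaos}
Let $Z$ be a random lift of order $n-1$. Suppose that $X^g_{vu}\in\cC_{|g|}(\cG)$ for all $|g|<n$ and $[u,v]\subset[s,t]$. Then $\bz^{g,\tau}_{vu}\in\cC_{|g|}(\cG)$ for these $g,u,v$, and $\Xi_{tus}(h)\in\cC_n(\cG)$ for $|h|=n$.
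\end{lemma}

\begin{proof}
Say that a tree $\bg$ with random weights has degree $m$ if $\varphi_\nu(r)\in\cC_{m_\nu}(\cG)$ for all $\nu$ and $r$, with $m=|g|+\sum_\nu m_\nu$. We show by induction on $|g|<n$ that $Z_{vu}(\bg)$ and $\bz^\tau_{vu}(\bg)$ then lie in $\cC_m(\cG)$. If this holds for smaller trees, then each $\bg^R_{vu}$ has degree $m$, so the values of $\Xi(\bg)$ lie in $\cC_m(\cG)$. By \eqref{eq:ext}, $Z_{vu}(\bg)$ is an a.s.\ limit of linear combinations of these values and of products $\bar\bg(u')X^g_{v'u'}$. By \eqref{eq:ibp}, $\bz^\tau_{vu}(\bg)$ is an a.s.\ limit of linear combinations of values of $Z(\bg)$. Now (G1) closes the induction. The argument given for $\Xi(\bg)$ also applies to $\Xi(h)$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $0\le\gamma<H<1$ and $2H-\gamma>\frac12$. For $h\in\TT_-$, let $\mu^h$ be a deterministic additive increment with $\|\mu^h\|_{\theta_{|h|}(\alpha),I}<\infty$ for all $\alpha\in(\gamma,H)$ and all $I$. There is a local lift of $B$, unique up to indistinguishability, such that
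\begin{equation}\label{eq:mean}
\EE X^h=\Lambda\,\EE\Xi(h)+\mu^h,\qquad h\in\TT_- .
\end{equation}
Every local lift arises in this way. Every local lift has Gaussian tails and satisfies $X^h_{ts}\in\cC_{|h|}$.

If $k$ is a convolution kernel, then $Z\mapsto(\EE X^h_{10})_{h\in\TT_-}$ is a bijection from the set of stationary local lifts onto $\RR^{\TT_-}$.
\end{theorem}

\begin{proof}
We argue by induction on the order, starting from $X^{\bullet_i}=B^i$. Suppose that the lift has been constructed up to order $n-1$ with the stated properties. Let $|h|=n$, $\Xi=\Xi(h)$ and $\alpha\in(\alpha_0,H)$. Lemma \ref{lem:chaos} and \eqref{eq:XiX} give
\begin{equation}\label{eq:Ximom}
\Xi_{tus}\in\cC_n(\cF_{st}),\qquad\big\|\|\Xi\|_{\theta_n(\alpha),I}\big\|_{L^p}\lesssim p^{n/2}.
\end{equation}

\emph{Step 1: the case $n>N$.} Here $\theta_n(\alpha)>1$. By Lemma \ref{lem:sew}, applied pathwise, $X^h=\cS\Xi$ is the only possible choice. It inherits both properties in \eqref{eq:Ximom}.

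\emph{Step 2: existence for $n\le N$.} Here $H_*<\theta_n(\alpha)<1$. The mean $\EE\Xi$ is a continuous cocycle, by dominated convergence. Using Lemma \ref{lem:gsew}(a), define
\begin{equation}\label{eq:formula}
X^h=\cS(\Xi-\EE\Xi)+\Lambda\,\EE\Xi+\mu^h .
\end{equation}
This is a primitive of $\Xi$, and it does not depend on $\alpha$. The last two terms are deterministic, so $X^h_{ts}\in\cC_n(\cF_{st})$. Lemmas \ref{lem:gsew} and \ref{lem:causal}, with (G1), give $\|X^h_{ts}\|_{L^p}\lesssim p^{n/2}(t-s)^{\theta_n(\alpha)}$. By Lemma \ref{lem:kolm}, $X^h$ has a continuous version with $\big\|\|X^h\|_{\theta_n(\alpha'),I}\big\|_{L^p}\lesssim p^{n/2}$ for all $\alpha'\in(\gamma,\alpha)$. Since $\alpha<H$ is arbitrary, no regularity is lost. In both steps, Proposition \ref{prop:ext} extends the lift to order $n$.

\emph{Step 3: uniqueness for $n\le N$.} Let $\tilde Z$ be a local lift which agrees with $Z$ up to order $n-1$. Then $\tilde X^h-\EE\tilde X^h$ is a centred local primitive of $\Xi-\EE\Xi$, of order $\theta_n(\alpha)>H_*$ in $L^2$. By Lemma \ref{lem:gsew}(a), it equals $\cS(\Xi-\EE\Xi)$. The increment $\EE\tilde X^h-\Lambda\EE\Xi$ is additive and has the regularity required of $\mu^h$. So $\tilde X^h$ has the form \eqref{eq:formula} for fixed times. Both sides are continuous, since a primitive of a continuous cocycle which is $O((t-s)^{\theta_n})$ is continuous.

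\emph{Step 4: stationarity.} Let $k$ be a convolution kernel. If $X$ is the local lift with parameters $\mu^h$, then $X_{t+a,s+a}\circ\vartheta_{-a}$ defines a local lift. Its parameters are $\mu^h_{t+a,s+a}$, because $\Lambda$ commutes with shifts. By uniqueness, $X$ is stationary if and only if every $\mu^h$ is shift invariant, that is, a multiple of $t-s$. The first term in \eqref{eq:mean} is determined by smaller trees. Choosing the multiples is therefore equivalent to choosing the numbers $\EE X^h_{10}$.
\end{proof}

\subsection{Renormalised smooth approximations}
Let $x$ be $C^1$, and let $c^h$, $h\in\TT_-$, be continuous functions. Put $b^{\bullet_i}=\dot x^i$, put $b^h=-c^h$ for $h\in\TT_-$, and put $b^h=0$ for all other trees. In the spirit of the smooth rough paths of \cite{BFPP}, define recursively
\begin{equation}\label{eq:ren}
Z_{ts}(\bh)=\int_s^t\sum_Rb^R(r)\,\overline{\bh^R_{rs}}(r)\,dr .
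\end{equation}
If all $c^h$ vanish, only the trunk consisting of the root contributes, and we recover \eqref{eq:smooth}.

\begin{lemma}\label{lem:ren}
Formula \eqref{eq:ren} defines an $\alpha$-lift of $x$ of all orders, for every $\alpha\in(\gamma,H)$. We call it the lift with counterterms $c^h$.
\end{lemma}

\begin{proof}
Assume the claim at order $n-1$, and let $|h|=n$. The integrand is continuous, since $r\mapsto\bz^r_{rs}(\bg)$ is $\rho$-H\"older by Lemma \ref{lem:kernel}. By \eqref{eq:trunk}, the contribution of the trunk $R$ is at most a constant times
\begin{equation}\label{eq:renR}
\sup_{[s,t]}|b^R|\;K^{n-|R|}\,\|\bh\|_{[s,t]}\,(t-s)^{1+(n-|R|)\rho}.
\end{equation}
Only trunks with $\theta_{|R|}\le1$ contribute, so \eqref{eq:Zbound} holds. Let $L_r$ be the linear functional $\bg\mapsto b^g(r)\bar\bg(r)$. Then $Z_{ts}=\int_s^tL_r\Gamma_{rs}\,dr$, and Lemma \ref{lem:algebra} gives $Z_{ts}-Z_{us}=\int_u^tL_r\Gamma_{ru}\Gamma_{us}\,dr=Z_{tu}\Gamma_{us}$.
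\end{proof}

Fix a smooth function $w$ supported in $[-1,1]$ with integral $1$. For $\eps\in(0,1]$, put $w_\eps=\eps^{-1}w(\cdot/\eps)$ and $B^\eps=w_\eps*B$.

\begin{theorem}\label{thm:WZ}
Let $0\le\gamma<H<1$ and $2H-\gamma>\frac12$, and let $Z$ be a local lift of $B$. There are deterministic continuous functions $c^h_\eps$, $h\in\TT_-$, such that the lift $Z^\eps$ of $B^\eps$ with these counterterms satisfies
\[
\big\|\dist_{n,\alpha,I}(X^\eps,X)\big\|_{L^p}\lesssim\eps^\kappa,\qquad\sup_I|c^h_\eps|\lesssim\eps^{\theta_{|h|}(\alpha)-1},
\]
for all $n$, $I$, $p<\infty$, $\alpha\in(\alpha_0,H)$ and $0\le\kappa<H-\alpha$. If $k$ is a convolution kernel and $Z$ is stationary, the $c^h_\eps$ are constants.
\end{theorem}

\begin{proof}
We prove the claims by induction on $n$, together with the property $X^{\eps,h}_{ts}\in\cC_{|h|}(\cF_{s-\eps,t+\eps})$. Constants may depend on $p$, but not on $\eps$. For $n=1$, use $\|B^\eps-B\|_{\alpha,I}\lesssim\eps^\kappa\|B\|_{\alpha+\kappa,I'}$.

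Let $|h|=n\ge2$. Choose $\alpha'>\alpha$ with $\beta:=\alpha'+\kappa<H$, and put $\theta=\theta_n(\alpha')$ and $D=\Xi^\eps(h)-\Xi(h)$. By the induction hypothesis, $\tn{X^\eps}_{n-1,\beta,I}$ is bounded in every $L^p$. Hence \eqref{eq:XiX} gives
\begin{equation}\label{eq:D}
\big\|\|D\|_{\theta,I}\big\|_{L^p}\lesssim\eps^\kappa .
\end{equation}
If $n>N$, then $X^{\eps,h}=\cS\Xi^\eps(h)$ and $X^h=\cS\Xi(h)$, and we conclude by Lemmas \ref{lem:sew} and \ref{lem:chaos}. Now let $n\le N$, so that $H_*<\theta<1$.

\emph{Step 1: short intervals.} Let $Y$ be the right side of \eqref{eq:ren} for $h$, without the term $R=h$. Thus $X^{\eps,h}_{ts}=Y_{ts}-\int_s^tc^h_\eps$, and $W=Y-X^h$ is a primitive of $D$. By Lemma \ref{lem:chaos}, $W_{ts}\in\cC_n(\cF_{s-\eps,t+\eps})$. For $R\ne h$, the $L^p$ norm of $\sup_I|b^R|$ is $\lesssim\eps^{\theta_{|R|}(\beta)-1}$. For the root this follows from $\sup_I|\dot B^\eps|\lesssim\eps^{\beta-1}\|B\|_{\beta,I'}$, and for other trunks it is the induction hypothesis.

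If $t-s\le\eps$, then $\eps^{\theta_{|R|}(\beta)-1}\le(t-s)^{\theta_{|R|}(\beta)-1}$. So \eqref{eq:renR}, with exponent $\beta$, gives $\|Y_{ts}\|_{L^2}\lesssim(t-s)^{\theta_n(\beta)}$. The same bound holds for $X^h_{ts}$. Since $\theta_n(\beta)=\theta+n\kappa$, we get
\begin{equation}\label{eq:W}
\|W_{ts}\|_{L^2}\lesssim\eps^\kappa(t-s)^\theta,\qquad t-s\le\eps .
\end{equation}

\emph{Step 2: the fluctuation.} By \eqref{eq:D}, \eqref{eq:W} and Lemma \ref{lem:gsew}(b), we have $\|W_{ts}-\EE W_{ts}\|_{L^2}\lesssim\eps^\kappa(t-s)^\theta$ on all of $I$.

\emph{Step 3: the mean.} By \eqref{eq:D}, $\|\Lambda\EE D\|_{\theta,I}\lesssim\eps^\kappa$. The increment $G=\EE W-\Lambda\EE D$ is continuous and additive, and $|G_{ts}|\lesssim\eps^\kappa(t-s)^\theta$ for $t-s\le\eps$. Define
\[
c^h_\eps(r)=\eps^{-1}G_{r,r-\eps}.
\]
This does not depend on the exponents, and it satisfies the stated bound. In the stationary case $G$ is shift invariant, by induction, so $c^h_\eps$ is constant. Since $\int_s^tc^h_\eps=Q_\eps G_{ts}$, we have
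\[
X^{\eps,h}-X^h=(W-\EE W)+\Lambda\EE D+(G-Q_\eps G).
\]
For $t-s\le\eps$, both $G_{ts}$ and $Q_\eps G_{ts}$ are $O(\eps^\kappa(t-s)^\theta)$. For $t-s>\eps$, their difference is $T_\eps G_{ts}=O(\eps^{\kappa+\theta})$, which obeys the same bound. With (G1), we obtain $\|X^{\eps,h}_{ts}-X^h_{ts}\|_{L^p}\lesssim\eps^\kappa(t-s)^\theta$. Lemma \ref{lem:kolm}, with $\theta'=\theta_n(\alpha)$ and $p$ large, completes the induction.
\end{proof}

\section{The second level and the sharp threshold}\label{sec:second}

In this section $k(t,s)=(t-s)^{-\gamma}$, and $h$ is the tree with a root labelled $i$ and one leaf labelled $j$. The cocycle
\[
\Xi_{tus}=\Xi_{tus}(h)=\int_u^t\Big(\int_s^u(r-l)^{-\gamma}dB^j_l\Big)dB^i_r
\]
is determined by $B$ alone. For $u<v<t$, the difference $\Xi_{tus}-\Xi_{vus}$ is the integral of a smooth kernel over $[v,t]\times[s,u]$. Summation by parts in both variables shows that it is the a.s.\ limit of its double Riemann sums. By (G1) it is also their limit in $L^2$. Moreover $\Xi_{vus}\to0$ in $L^2$ as $v\downarrow u$, by \eqref{eq:Xi}. We refer to these two limits as the Riemann approximation of $\Xi$.

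\subsection{Non-existence of local lifts}

\begin{theorem}\label{thm:sharp}
Let $0\le\gamma<H$ and $2H-\gamma\le\frac12$, and assume that $i\ne j$ or $\gamma>0$. Then $\Xi$ has no primitive $A$ on $[0,1]$ with $A_{ts}\in L^2(\cF_{st})$ for all $s\le t$. Moreover, whatever the deterministic counterterms, $\operatorname{Var}(X^{\eps,h}_{10})\to\infty$ as $\eps\to0$, and $X^{\eps,h}_{10}$ does not converge in law.

Consequently, if $d\ge2$ or $\gamma>0$, then $B$ has a local lift if and only if $2H-\gamma>\frac12$.
\end{theorem}

\begin{proof}
The assumptions force $H<\frac12$. Put $\sigma=\frac12-H$. For $f\in L^2(\RR^2)$, let
\[
\mathcal N(f)^2=\iint|\hat f(\xi,\xi')|^2(1+|\xi|)^{2\sigma}(1+|\xi'|)^{2\sigma}\,d\xi\,d\xi' .
\]

\emph{Step 1: second chaos kernels.} By \eqref{eq:cov} and the Sobolev inequality, $\|B^i(f)\|_{L^2}$ is equivalent to the $H^\sigma(\RR)$ norm of $f$ on step functions supported in $[-1,2]$. So the second chaos component of a variable $F\in L^2(\cF_{-1,2})$ has kernels which are functions. Let $\pi F$ be its kernel of index $(i,j)$, normalised by
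\[
\pi\big(B^i(f)B^j(g)\big)=f\otimes g+\delta_{ij}\,g\otimes f .
\]
Then $\mathcal N(\pi F)^2\lesssim\operatorname{Var}F$, and $\pi F$ is supported in $[s,t]^2$ if $F$ is $\cF_{st}$-measurable. Define
\[
\phi(x)=|x|^{-\gamma}\big(\mathbf 1_{x>0}+\delta_{ij}\mathbf 1_{x<0}\big),\qquad q(r,l)=\phi(r-l)\mathbf 1_{[0,1]^2}(r,l).
\]
The Riemann approximation shows that, for $0\le s\le u\le t\le1$, the function $\pi\Xi_{tus}$ is the restriction of $q$ to $[s,t]^2\setminus([s,u]^2\cup[u,t]^2)$.

Suppose that $A$ exists. By \eqref{eq:S0}, $\pi A_{10}=q$ a.e.\ outside the diagonal dyadic squares of any given size. Hence $\pi A_{10}=q$ a.e., and $\mathcal N(q)<\infty$. For the mollified integral we have $\pi X^{\eps,h}_{10}=(\check w_\eps\otimes\check w_\eps)*q$, where $\check w(x)=w(-x)$. By Fatou's lemma, $\liminf_\eps\operatorname{Var}(X^{\eps,h}_{10})\gtrsim\mathcal N(q)^2$. By (G1) and the Paley--Zygmund inequality, a tight family in $\cC_2$ is bounded in $L^2$. So both claims follow if $\mathcal N(q)=\infty$.

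\emph{Step 2: the norm of $q$ is infinite.} Take a nonzero $\chi_1\in C_c^\infty(\frac13,\frac23)$, and take $\chi_2\in C_c^\infty(-\frac13,\frac13)$ equal to $1$ near $0$. By Peetre's inequality, multiplication by $\chi_1(r)\chi_2(r-l)$ is bounded for $\mathcal N$. The product $f=\chi_1(r)\chi_2(r-l)q(r,l)$ has Fourier transform
\[
\hat f(\xi,\xi')=\hat\chi_1(\xi+\xi')\,\widehat{\chi_2\phi}(-\xi').
\]
The standard asymptotics for the Fourier transform of a power give, as $\xi'\to+\infty$,
\[
\xi'^{\,1-\gamma}\,\widehat{\chi_2\phi}(-\xi')\longrightarrow C_\gamma\big(e^{\mathrm i\pi(1-\gamma)/2}+\delta_{ij}e^{-\mathrm i\pi(1-\gamma)/2}\big),\qquad C_\gamma>0 .
\]
For $i=j$ the limit is $2C_\gamma\sin(\pi\gamma/2)$. So the limit is nonzero under our assumption. Restrict the integral defining $\mathcal N(f)$ to $|\xi+\xi'|\le1$ and to large $\xi'$. Since $\hat\chi_1$ is analytic and nonzero, we get
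\[
\mathcal N(f)^2\gtrsim\int^\infty\xi'^{\,4\sigma+2\gamma-2}\,d\xi'=\int^\infty\xi'^{\,-2(2H-\gamma)}\,d\xi'=\infty .
\]
The last assertion of the theorem now follows from Theorem \ref{thm:local}.
\end{proof}

\begin{remark}
The obstruction does not come from Definition \ref{def:lift}. Let $\bz^{2,\tau}$ be a local second level in the sense of \cite{HTW3}, with square-integrable Volterra norm, and fix $\tau>1$. Then $A_{ts}=\int_s^t(\tau-r)^\gamma\,d_r\bz^{2,\tau}_{rs}$ is a local square-integrable primitive of $\Xi$, which Theorem \ref{thm:sharp} excludes.
\end{remark}

\subsection{Comparison with the Stratonovich and It\^o lifts}
Assume \eqref{eq:threshold}. The Riemann approximation and \eqref{eq:cov} give
\[
\EE\Xi_{tus}=\delta_{ij}\,a_H\int_u^t\int_s^u(r-l)^{2H-2-\gamma}\,dl\,dr .
\]
Hence a stationary local lift satisfies $\EE X^h_{t0}=\delta_{ij}m(t)+at$ for some constant $a$, where
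\[
m(t)=\frac{H(2H-1)\,t^{2H-\gamma}}{(2H-\gamma)(2H-1-\gamma)}\quad\text{if }\gamma\ne2H-1,\qquad m(t)=a_H\,t\log t\quad\text{if }\gamma=2H-1 .
\]

If $\gamma<2H-1$, then $\TT_-$ is empty and $a=0$. The lift is unique and needs no counterterm, and by Theorem \ref{thm:det} it is a continuous function of the path. Its second level is the Stratonovich integral of \cite{HTW3}. Indeed, for $\tau>t$ the difference of the two is additive and of order greater than $1$ in $L^2$, so it vanishes.

If $H=\frac12$, the It\^o integral $\int_s^t\int_s^r(r-l)^{-\gamma}dB^j_l\,dB^i_r$ is a centred local primitive of $\Xi$, of order $1-\gamma>\frac12$ in $L^2$. By Lemma \ref{lem:gsew}(a), it is our $X^h$ with mean zero. Thus both constructions of \cite{HTW3} are special cases of Theorem \ref{thm:local}.

\subsection{Concluding remarks}
We have constructed the input of the pathwise theories \cite{HT,HTW2,BK}, and have not revisited the solution of \eqref{eq:volterra} itself. Two questions remain. Theorem \ref{thm:sharp} assumes square integrability, and we do not know whether this can be dropped; for $k\equiv1$ it is conjectured in \cite{CF} that it can. Also, the lifts of Theorem \ref{thm:memory} depend on arbitrary choices. It would be interesting to know whether, below the threshold, a self-similar choice like that of \cite{Xu} exists for $\gamma>0$.

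\end{document}
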